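# Fastest Tunneling and Prescribed Splittings in Double-Well Billiards with Pointlike Scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far $N$ pointlike scatterers can control tunneling in a rectangular billiard divided by a high barrier. For the symmetric billiard, we find the shortest time of complete tunneling over all positions and strengths, including its prefactor. When several doublets are controlled together, their tunneling exponents obey a sharp sum rule. The splittings of any number of doublets can be given exactly prescribed values, zero included, with or without mirror symmetry.

---

Tunneling between two wells responds strongly to small changes of the potential. Intermediate states can raise its rate by orders of magnitude [1], and a level crossing can stop it [2]. Cheon and Shigehara [3] found both enhancement and suppression in a rectangular billiard containing a barrier and one pointlike scatterer. In their numerical examples, moving the scatterer multiplies the splitting of a doublet several times, or reduces it to zero at diabolical points. A two-level approximation explains why the resonance survives without mirror symmetry. They left open the semiclassical problem with several scatterers.

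Some ingredients of that problem are known. Equidistant chains of resonant impurities reduce the tunneling exponent of a disordered barrier [4], and the theory of multiple wells treats resonant and nonresonant intermediate wells [5]. Splittings due to point interactions have been computed [6], asymmetric wells have been tuned into resonance [7], and a splitting can vanish exactly in a magnetic field [8]. Finite spectra can be prescribed by designing the geometry or by one-dimensional point interactions [9]. For discrete chains, the Krawtchouk couplings [10] give the fastest perfect transfer when the largest coupling [11] or the sum of squared couplings [12] is fixed. To our knowledge, these works do not determine the best that a given number of scatterers can do in a given barrier.

In this Letter we answer that question for the billiard of Ref. [3] when the barrier is high. The enhancement mechanism is that of Ref. [4]. The new results are the exact asymptotic optimum over all configurations, a sum rule for sharing scatterers among different energies, and exact simultaneous control of many doublets.

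We take $\hbar=2m=1$. Hard walls enclose $-a_L<x<b+a_R$, $0<y<L_y$. The potential is $\kappa^2$ in the barrier $0<x<b$ and zero in the two wells. This defines $H_0$. The Hamiltonian $H$ has, in addition, scatterers at distinct points $\mathbf R_i=(X_i,Y_i)$, defined by the boundary conditions [13]

$$
\psi(\mathbf r)=q_i\Big(-\frac1{2\pi}\ln|\mathbf r-\mathbf R_i|+\alpha_i\Big)+o(1),\qquad \mathbf r\to\mathbf R_i. \tag{1}
$$

The real number $\alpha_i$ plays the role of $-1/\bar v$ in Ref. [3], up to a position-dependent constant. Since $H$ and $H_0$ extend one symmetric operator with deficiency indices $(N,N)$, their numbers of eigenvalues in any interval differ by at most $N$.

We let $\kappa\to\infty$ with the billiard and $N$ fixed. Positions and strengths may depend on $\kappa$ in any way. The letters $C,c$ denote positive constants, and $\tilde O(f)$ denotes a quantity bounded by $\kappa^Cf$.

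A *passage* of duration $T$ in a fixed compact energy interval $I$ is a family of normalized states $\Psi$, in the spectral subspace of $H$ for $I$, with the following property. The probability of $\Psi$ in the left well and that of $e^{-iHT}\Psi$ in the right well both tend to one. A resonant doublet with splitting $\Delta$ gives a passage with $T=\pi/\Delta$, and $1/T$ is the tunneling rate of Ref. [3].

Put $s_m(y)=\sqrt{2/L_y}\sin(m\pi y/L_y)$ and

$$
\mu_m=(m\pi/L_y)^2,\qquad p_m^2=E-\mu_m,\qquad k^2=\kappa^2-E,\qquad k_m^2=k^2+\mu_m .
$$

The kernel of $(H_0-E)^{-1}$ is $G=\sum_ms_m(y)s_m(y')G_m(x,x')$. For $0\le x\le x'\le b$,

$$
G_m=\frac{e^{-k_m(x'-x)}}{2k_m}\,
\frac{(1+r_Le^{-2k_mx})(1+r_Re^{-2k_m(b-x')})}{1-r_Lr_Re^{-2k_mb}}, \tag{2}
$$

where $r_s=(k_m-\gamma_s)/(k_m+\gamma_s)$ and $\gamma_s=p_m\cot p_ma_s$ for $s=L,R$. Omitting the second fraction gives the Green's function $g$ of an infinite strip filled with the potential $\kappa^2$.

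The low eigenvalues of $H_0$ tend to the levels of the two wells with hard walls. We fix a simple level $E_0=p^2+\mu_{m_0}$ of the right well, with $p$ a positive multiple of $\pi/a_R$. We distinguish two cases:

- **(S)** The billiard is symmetric, $a_L=a_R=a$.
- **(A)** $E_0$ is not a level of the left well.

Choose $\rho$ so that no other level lies within $2\rho$ of $E_0$, and put $I=[E_0-\rho,E_0+\rho]$. In case (A), $H_0$ has one eigenfunction $u_R$ in $I$, with eigenvalue $e_0\to E_0$. In case (S), it has a parity doublet with mean energy $e_0\to E_0$ and splitting $\tilde O(e^{-\kappa b})$. The normalized sum and difference of the doublet are mirror images $u_L,u_R$, concentrated in the two wells. In both cases, matching at the barrier edges gives

$$
u_R=(1+o(1))\sqrt{2/a_R}\;\frac p\kappa\,e^{-\kappa(b-x)}s_{m_0}(y) \tag{3}
$$

inside the barrier, away from its edges, and $u_R=\tilde O(e^{-\kappa b})$ in the left well.

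Let $h_0$ be the matrix of $H_0$ in the states $u_s$, and let $G^\perp$ be $G$ with their pole terms removed. By Eq. (1), the eigenfunctions of $H$ with energy $E\in I$ are $\psi=\sum_sq_su_s+\sum_iq_iG^\perp(\cdot,\mathbf R_i)$ with

$$
M(E)q=0,\qquad
M=\begin{pmatrix}h_0-E&-\mathsf u^T\\-\mathsf u&\operatorname{diag}(\alpha_i)-\mathsf G\end{pmatrix}. \tag{4}
$$

Here $\mathsf u_{is}=u_s(\mathbf R_i)$ and $\mathsf G_{ii'}=G^\perp(\mathbf R_i,\mathbf R_{i'})$. On the diagonal we take the regular part, which remains after the logarithm in Eq. (1) is removed. The matrix $-M'(E)$ is the Gram matrix of the functions $u_s$ and $G^\perp(\cdot,\mathbf R_i)$, so it is positive definite.

We need estimates that remain valid when a scatterer approaches a horizontal wall. On the circle $|z-E_0|=2\rho$, the numbers $r_s$ are bounded uniformly in $m$ and large $\kappa$. Indeed, $\gamma_s$ is bounded there for each $m$, and is asymptotic to $\sqrt{\mu_m}$ for large $m$. Also,

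$$
G^\perp(E)=\frac1{2\pi i}\oint\frac{G(z)\,dz}{z-E}, \tag{5}
$$

while $g$ is analytic inside the circle. Hence the $m$th mode of $G^\perp-g$ is bounded by $Ce^{-D\sqrt{\kappa^2+\mu_m}}$, where $D=\min(x+x',2b-x-x')$. Define

$$
\nu(Y)^2=\|g(\cdot,\mathbf R;e_0)\|^2=\sum_m\frac{s_m(Y)^2}{4k_m^3}\bigg|_{E=e_0}.
$$

For barrier points away from the edges $x=0,b$, the Cauchy–Schwarz inequality gives

$$
|G^\perp-g|\le\nu(Y)\nu(Y')\,\tilde O(e^{-\kappa D}),\qquad
|g|\le\nu(Y)\nu(Y')\,\tilde O(e^{-\kappa|X-X'|}). \tag{6}
$$

The second bound requires $|X-X'|\ge c$. Both are uniform in the heights and also hold for the energy derivatives.

We begin with the symmetric billiard, where the passage without scatterers takes a time of order $\kappa e^{\kappa b}$.

**Theorem 1 (speed limit).** *In case (S), let $N\ge1$, $\ell=b/(N+1)$, and*

$$
T_N=\frac\pi2\left[\frac{(N+1)!}{A^2B^{N-1}}\right]^{1/(N+1)}e^{\kappa\ell},
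\qquad A=4p\sqrt{\frac{\pi}{aL_y}},\quad B=\sqrt{\frac{2\pi\kappa^3}{\ell}}. \tag{7}
$$

*Every passage in $I$ with at most $N$ scatterers satisfies $\liminf T/T_N\ge1$. A passage with $T=T_N$ is realized by $N$ identical scatterers on a horizontal line.*

The proof starts from a coarser bound, which needs no symmetry and applies to several energies at once.

**Theorem 2 (sum rule).** *Suppose that one family of configurations of $N$ scatterers admits passages in disjoint compact intervals $I_1,\dots,I_K$, of durations at most $e^{\kappa\sigma_j+o(\kappa)}$, with $\sigma_j>0$. Then*

$$
\sum_{j=1}^K\Big(\Big\lceil\frac b{\sigma_j}\Big\rceil-1\Big)\le N. \tag{8}
$$

*If some $I_j$ contains no level of the left well, $N$ can be replaced by $N-1$.*

To prove Theorem 2, define the *depth* of a point as $\min(\max(x,0),b)$. Along a subsequence the depths of all scatterers converge. Let $\tau_1<\dots<\tau_r$ be the distinct limits in $(0,b)$, and put $\tau_0=0$, $\tau_{r+1}=b$. Fix $\delta$ much smaller than all their differences, and consider the slabs $|x-\tau_i|<4\delta$.

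Give an interior slab hard walls. If it contains $N_i$ scatterers, it has at most $N_i$ eigenvalues below $\kappa^2$. Enlarge the $I_j$ by a fixed margin, keeping them disjoint. Call the slab *resonant for $j$* if it has an eigenvalue in the enlarged $I_j$. Along a further subsequence this classification is constant. The numbers $n_j$ of resonant slabs satisfy

$$
\sum_jn_j\le\sum_{i=1}^rN_i\le N. \tag{9}
$$

Let $\psi$ be a normalized eigenfunction with energy in $I_j$, and let $Q_i\le1$ be its norm on the $i$th slab. On each side of $\tau_i$, at a distance between $\delta$ and $2\delta$, there is a vertical line on which the norm of $\psi$ is at most $Q_i/\sqrt\delta$. Between the lines belonging to adjacent slabs, the transverse Fourier coefficients solve $f''=k_m^2f$. Therefore, for $\tau_i+3\delta\le x\le\tau_{i+1}-3\delta$,

$$
\|\psi(x,\cdot)\|+\|\partial_x\psi(x,\cdot)\|\le
C_\delta\,\kappa\big[Q_ie^{-k(x-\tau_i-2\delta)}+Q_{i+1}e^{-k(\tau_{i+1}-2\delta-x)}\big]. \tag{10}
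$$

In a nonresonant interior slab, take a cutoff $\theta(x)$ that equals one for $|x-\tau_i|\le3\delta$ and vanishes near the sides of the slab. The spectral margin gives $\|\theta\psi\|\le C\|[H,\theta]\psi\|$. Equation (10) bounds this commutator, as well as the part of $Q_i$ where $\theta\ne1$. After absorbing the term $C_\delta\kappa e^{-k\delta}Q_i$, we obtain for large $\kappa$

$$
Q_i\le\max_\pm e^{-\kappa(|\tau_{i\pm1}-\tau_i|-7\delta)}Q_{i\pm1}. \tag{11}
$$

Let $\tau'<\tau''$ be consecutive members of the set formed by $0$, $b$ and the resonant $\tau_i$. Starting from a slab between them with $Q_i>0$, follow the maximizing neighbor in Eq. (11). The norm increases at each step, so the path never turns back and ends at $\tau'$ or $\tau''$. Thus, between $\tau'$ and $\tau''$, the left side of Eq. (10) is at most $e^{-\kappa(\operatorname{dist}(x,\{\tau',\tau''\})-C\delta)}$, where $C$ depends only on $N$.

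Choose a smooth step $\Theta(x)$ rising from zero to one within $8\delta$ of the midpoint of $[\tau',\tau'']$, in a region where Eq. (10) applies. All matrix elements of $[H,\Theta]$ between eigenfunctions in $I_j$ are at most $e^{-\kappa(\tau''-\tau'-C\delta)}$. There are boundedly many such eigenfunctions, and a passage changes $\langle\Theta\rangle$ by $1-o(1)$. Hence

$$
\sigma_j\ge\tau''-\tau'-C\delta. \tag{12}
$$

One of the $n_j+1$ intervals $[\tau',\tau'']$ has length at least $b/(n_j+1)$. Since $n_j$ has finitely many possible values, a sufficiently small $\delta$ gives $\sigma_j\ge b/(n_j+1)$. With Eq. (9), this proves Eq. (8).

Suppose next that $I_j$ contains no left level and that no scatterer has limiting depth zero. The same cutoff argument, applied to the region $x<4\delta$, shows that all eigenfunctions in $I_j$ tend to zero in the left well. A passage is then impossible. So at least one scatterer is not counted in Eq. (9), and Theorem 2 is proved.

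We return to Theorem 1. For the lower bound, it suffices to consider a subsequence with $T\le T_N$. Since $\delta$ is arbitrary in Eq. (12), all differences $\tau_{i+1}-\tau_i$ are at most $\ell$. There must therefore be $N$ scatterers, with $X_i=i\ell+o(1)$. Put $X_0=0$, $X_{N+1}=b$, $\ell_i=X_{i+1}-X_i$ and $\nu_i=\nu(Y_i)$. Use the amplitudes

$$
\xi=(q_L,\nu_1q_1,\dots,\nu_Nq_N,q_R),
$$

indexed by $0,\dots,N+1$, and let $\hat M$ be the matrix of Eq. (4) in these variables. Equation (6) gives

$$
-\hat M'(E)=1+O(|E-e_0|/\kappa^2)+O(e^{-\kappa\ell+o(\kappa)}). \tag{13}
$$

Let $w_0=u_L$ and $w_{N+1}=u_R$. For the other indices, let $w_i$ be $g(\cdot,\mathbf R_i;e_0)/\nu_i$ restricted to $|x-X_i|<\ell/3$. These functions are orthonormal up to $o(1)$. By the bound on the modes, $G^\perp(\cdot,\mathbf R_i)/\nu_i$ agrees with $w_i$ up to $o(1)$ on that slab, and by Eq. (13) it has norm $o(1)$ elsewhere. Every normalized eigenfunction in $I$ is thus $\sum_i\xi_iw_i+o(1)$. A passage is the same as a transfer of $\xi$ from index $0$ to index $N+1$.

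Row zero of Eq. (4) gives $|(E-e_0)\xi_0|\le e^{-\kappa\ell+o(\kappa)}$. Eigenfunctions with $|E-e_0|>e^{-2\kappa\ell/3}$ therefore have overlap $o(1)$ with the initial state, and we may discard them. For the remaining energies, Eqs. (3), (6) and (13) give

$$
\hat M(E)=h-(E-e_0)+O(e^{-4\kappa\ell/3+o(\kappa)}). \tag{14}
$$

Here $h$ is real, symmetric and tridiagonal. Its diagonal is that of $\hat M(e_0)$, on which we impose no bound. Its other entries are $h_{i,i+1}=-J_i$, where

$$
J_0=\frac{u_L(\mathbf R_1)}{\nu_1},\qquad
J_i=\frac{g(\mathbf R_i,\mathbf R_{i+1};e_0)}{\nu_i\nu_{i+1}},\qquad
J_N=\frac{u_R(\mathbf R_N)}{\nu_N}.
$$

The error in Eq. (14) is $o(1/T_N)$. Expanding in eigenfunctions and removing the phase $e^{-ie_0t}$, we get $i\dot\xi=h\xi+o(1/T_N)$. A passage consequently requires

$$
|(e^{-ihT})_{N+1,0}|\to1. \tag{15}
$$

We next show, uniformly in the heights, that

$$
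|J_i|\le(1+o(1))\bar J_i,\qquad
\bar J_i=\begin{cases}Ae^{-\kappa\ell_i},&i=0,N,\\ Be^{-\kappa\ell_i},&0<i<N.\end{cases} \tag{16}
$$

Let $g_Y$ be the value of $g$ between two points at height $Y$ and distance $\ell_i$. The Cauchy–Schwarz inequality in the mode sum gives $g(\mathbf R_i,\mathbf R_{i+1})^2\le g_{Y_i}g_{Y_{i+1}}$. If $d$ is the distance from $Y$ to the nearer horizontal wall, comparison with a half-plane gives

$$
2\pi g_Y\le K_0(k\ell_i)-K_0\big(k\sqrt{\ell_i^2+4d^2}\big)\le K_0(k\ell_i)\min(1,C\kappa d^2).
$$

For $d\ge\kappa^{-3/4}$, the method of images gives $\nu^2=(1+o(1))/(4\pi\kappa^2)$. For smaller $d$, the modes with $\sqrt{\mu_m}\le\min(\kappa,1/d)$ alone give $\nu^2\ge cd^2\kappa^{-3/4}$, while $s_{m_0}(Y)^2\le Cd^2$. In both ranges,

$$
\frac{g_Y}{\nu^2}\le(1+o(1))\,2\kappa^2K_0(k\ell_i),\qquad
\frac{s_{m_0}(Y)^2}{\nu^2}\le(1+o(1))\frac{8\pi\kappa^2}{L_y}.
$$

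Equation (3) and $K_0(t)\sim\sqrt{\pi/2t}\,e^{-t}$ now prove Eq. (16). Asymptotic equality holds when all scatterers lie on the antinodal line $Y=L_y/2m_0$.

Because $\sum\ell_i=b$, the product $\prod\bar J_i=A^2B^{N-1}e^{-\kappa b}$ does not depend on the positions. The lower bound in Theorem 1 therefore follows if Eq. (15) implies

$$
\liminf\;T^{N+1}\prod_{i=0}^N|J_i|\ge(\pi/2)^{N+1}(N+1)!. \tag{17}
$$

To see this, rescale so that $T=1$, and let $\lambda_0<\dots<\lambda_{N+1}$ be the eigenvalues of $h$. We use the identity

$$
(e^{-ih})_{N+1,0}=\Big(\prod_ih_{i,i+1}\Big)\sum_\beta\frac{e^{-i\lambda_\beta}}{\prod_{\beta'\ne\beta}(\lambda_\beta-\lambda_{\beta'})}. \tag{18}
$$

This identity and the phase argument below are standard in the theory of perfect transfer [14]. Here we must also allow imperfect transfer and unbounded entries.

We may assume that $\prod|J_i|$ is bounded. The sum in Eq. (18) is a divided difference of $e^{-i\lambda}$ of order $N+1$. Those of order $N$ have modulus at most $1/N!$, so the sum has modulus at most $2/[N!(\lambda_{N+1}-\lambda_0)]$. By Eq. (15), the spread of the spectrum is bounded. After subtracting a scalar, we can pass to a limit matrix whose transfer amplitude has modulus one.

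For this matrix, the coefficients of $e^{-i\lambda_\beta}$ in Eq. (18) alternate in sign. They are products of the end components of normalized eigenvectors, so their moduli sum to at most one. The phases must then alternate as well, and consecutive eigenvalues differ by at least $\pi$. Hence

$$
1\le\prod_i|J_i|\sum_{\beta=0}^{N+1}\frac{\pi^{-N-1}}{\beta!\,(N+1-\beta)!}
=\frac{(2/\pi)^{N+1}}{(N+1)!}\prod_i|J_i|,
$$

which is Eq. (17).

To attain the bound, put all scatterers on $Y=L_y/2m_0$ and determine the gaps from

$$
\bar J_i=\frac{\pi}{2T_N}\sqrt{(i+1)(N+1-i)}. \tag{19}
$$

By Eq. (7), these gaps sum to $b$, and each is $\ell+O(\kappa^{-1}\ln\kappa)$. Give every scatterer the strength $\alpha=g^{\rm reg}(Y;e_0)$, the regular part of $g$. By Eq. (6), the diagonal of $h$ is $o(1/T_N)$. Thus $hT_N\to-\pi S_x$ for spin $(N+1)/2$, and $e^{i\pi S_x}$ exchanges the two ends. This is the chain of Ref. [10].

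The decreasing matrix $\hat M(E)$ passes from positive definite to negative definite across $|E-e_0|\le e^{-2\kappa\ell/3}$. So $H$ has $N+2$ eigenfunctions there, and their span contains a state $u_L+o(1)$. By Eq. (14), this state makes a passage in time $T_N$. Theorem 1 is proved.

We now turn to the control of several doublets, and allow the mirror symmetry to be broken. Here the splittings are obtained exactly, at finite $\kappa$.

**Theorem 3 (prescribed splittings).** *Let $E_1,\dots,E_K$ be distinct levels, all of type (S) or all of type (A). Fix integers $n_j\ge1$ and $\epsilon>0$. For sufficiently large $\kappa$, take any numbers*

$$
0\le\Delta_j\le e^{-\kappa[b/(n_j+1)+\epsilon]}, \tag{20}
$$

*with the further condition $\Delta_j\ge e^{-\kappa(b-\epsilon)}$ if $n_j=1$. There is a configuration of at most $\sum n_j$ scatterers in case (S), or $K+\sum n_j$ in case (A), with the following property. For each $j$, $H$ has orthonormal eigenfunctions $(\chi_L\pm\chi_R)/\sqrt2$ whose energies tend to $E_j$ and differ by exactly $\Delta_j$. The states $\chi_L$ and $\chi_R$ have probability $1-o(1)$ in the left and right wells, respectively.*

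Decreasing $\epsilon$ only strengthens the statement, so we choose it small after fixing the positions. Write $e_j,m_j$ for $e_0,m_0$ at the level $E_j$, and use a common $\rho$. Choose $2K$ distinct heights $Y_j,Y_j'$, with $s_{m_j}$ nonzero at $Y_j$ and $Y'_j$.

Call doublet $j$ *fast* if $\Delta_j\ge e^{-\kappa(b-\epsilon)}$, and *slow* otherwise. A fast doublet receives $n=n_j$ scatterers at $(i\ell,Y_j)$, $1\le i\le n$, where now $\ell=b/(n+1)$. A slow doublet receives two scatterers, at $(b/2,Y_j)$ and $(b/2,Y_j')$, and for it we set $n=1$, $\ell=b/2$. Each of these scatterers has a strength

$$
\alpha=g^{\rm reg}(Y;e_j)+\zeta,\qquad|\zeta|\le\kappa^{-3}. \tag{21}
$$

In case (S), mirror-image scatterers share the same $\zeta$.

In case (A), we add $K$ *tuners* $\mathbf P_j=(-a_L+d,y_j)$ at distinct heights in the left well. Let $G_L$ be the Green's function of that well with hard walls, and put $t_m(x)=\sin p_m(x+a_L)/\sin p_ma_L$. For $x<0\le x'$ we have $G_m(x,x')=t_m(x)G_m(0,x')$. For $x,x'<0$, $G_m$ is the mode of $G_L$ plus $t_m(x)t_m(x')G_m(0,0)$.

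At a tuner, $t_m$ decays exponentially in $m$. Equations (2) and (5) and dominated convergence then show that, as $\kappa\to\infty$, $G^\perp(\cdot,\mathbf P_i)$ tends to $G_L(\cdot,\mathbf P_i)$, both in $L^2$ and in its regular values at the tuners. They also give, for a fixed barrier point $\mathbf R$,

$$
\kappa e^{\kappa X}G^\perp(\mathbf P_i,\mathbf R)\to\sum_ms_m(y_i)s_m(Y)\frac{\sin p_md}{\sin p_ma_L}. \tag{22}
$$

As $d\to0$, this sum is $O(d)$. For $i=j$ and $E=E_j$ it is $d[\mathcal P_j(Y)+o(1)]$, where $\mathcal P_j$ is analytic and has a nonzero first Fourier coefficient. We take $Y_j,Y_j'$ off the zeros of $\mathcal P_j$.

Let $\omega_j=\sum\varphi(\mathbf P_j)^2/\lambda^2$, summed over the normalized eigenfunctions $\varphi$ and levels $\lambda$ of the left well. Fatou's lemma gives $\omega_j/d^2\to\infty$ as $d\to0$, since $\sum_ms_m(y_j)^2/m$ diverges. From $\varphi(\mathbf P_j)^2\le Cd^2\lambda$, we have, away from the left levels,

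$$
G_L^{\rm reg}(\mathbf P_j;E)-G_L^{\rm reg}(\mathbf P_j;E')=(E-E')\omega_j+O(d^2).
$$

Between different tuners, $G_L=O(d^2)$, because it is smooth and vanishes when either point is on the wall. Give tuner $j$ the strength $G_L^{\rm reg}(\mathbf P_j;E_j)+\omega_j\vartheta_j$, with $|\vartheta_j|\le\rho$. At $E=E_j$, the limiting tuner block of $M$ is

$$
\operatorname{diag}_i\big[\omega_i(E_i-E_j+\vartheta_i)\big]+O(d^2). \tag{23}
$$

For small $d$, the block of tuners $i\ne j$ is invertible. Eliminating it leaves $\omega_j\vartheta_j+O(d^2)$ on the diagonal, and changes the limit (22) for tuner $j$ by $o(d)$. We fix $d$ so small that this diagonal entry has the sign of $\vartheta_j$ at $\vartheta_j=\pm\rho$, and the modified limit (22) stays nonzero at $Y_j,Y_j'$.

Now fix $j$, and consider $M(E)$ for $|E-e_j|\le2\kappa^{-2}$. We call its indices *sites*. The right end $R$ is the coefficient of $u_R$ and has depth $b$. The left end $L$ has depth zero. It is the coefficient of $u_L$ in case (S), and tuner $j$ in case (A). The barrier scatterers assigned to $j$ are its *own* sites. All remaining sites are *foreign*.

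By Eqs. (3), (6) and (22), an entry linking different depths $\tau,\tau'$ is $\tilde O(e^{-\kappa|\tau-\tau'|})$. For barrier sites at different heights, including those of equal depth, the bound gains a factor $e^{-c\kappa}$, since $0<g\le K_0(k|\mathbf R-\mathbf R'|)/2\pi$. A barrier site assigned to $j'\ne j$ has diagonal entry $(e_{j'}-e_j+o(1))/(4\pi\kappa^2)$.

The foreign block thus consists of these diagonal entries, the invertible tuner block, and an exponentially small remainder. Its inverse has a convergent Neumann series. We eliminate it, and call the Schur complement $\tilde M$. Each term of the series is a path, so the triangle inequality shows that $\tilde M$ obeys the same off-diagonal bounds as $M$.

Consider two neighbors along an own line, counting $L$ and $R$ as its ends. A path between them through a foreign barrier site either changes height within the barrier or makes a detour in depth. It is smaller than the direct link by a factor $e^{-c\kappa}$. The same holds for a path through tuners, unless one of the neighbors is $L$, and that contribution was treated after Eq. (23). Hence the entries of $\tilde M$ between neighbors have fixed signs, and moduli between $\kappa^{-C}e^{-\kappa\ell}$ and $\kappa^Ce^{-\kappa\ell}$. The foreign barrier sites change the diagonal only by exponentially small amounts.

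Set $\eta=\epsilon/(2\max_jn_j)$. Introduce a trial energy $\bar E_j$ and a number $v_j$, with

$$
|\bar E_j-e_j|\le\kappa^{-2},\qquad
e^{\eta\kappa}\le v_j\le\begin{cases}e^{(\ell-\eta)\kappa}&\text{(fast)},\\ e^{2\epsilon\kappa}&\text{(slow)}.\end{cases} \tag{24}
$$

Define $\hat\zeta$ as the values of the own $\zeta$'s that make $\tilde M_{ii}(\bar E_j)=1/v_j$ at each own site. At the second site of a slow doublet, use instead $v_j'=\pm e^{\epsilon\kappa}$, with a sign fixed below. These values depend continuously on the other parameters and are $O(\kappa^{-4})$.

Put $E_\pm=\bar E_j\pm\Delta_j/2$. Since $\Delta_jv_j$ is exponentially small, the own diagonal entries change by a factor $1+o(1)$ on $[E_-,E_+]$. Using the values $\hat\zeta$, we eliminate the own sites and obtain a symmetric $2\times2$ matrix $F(E)$ on the two ends.

The Neumann series converges again, because $v_je^{-\kappa\ell}$ is exponentially small and, for slow doublets, we may assume $3\epsilon<c$. In $F_{LR}$, a path that skips an own site on its line loses a factor $\tilde O(1/v_j)$, and one that turns back or changes line loses an exponential factor. Thus

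$$
F_{LR}=\begin{cases}(1+o(1))\,v_j^n\,\Gamma&\text{(fast)},\\
(1+o(1))\,v_j\Gamma+(1+o(1))\,v_j'\Gamma'&\text{(slow)}.\end{cases} \tag{25}
$$

Up to sign, $\Gamma$ and $\Gamma'$ are the products of the neighbor entries along the two lines. Their moduli lie between $\kappa^{-C}e^{-\kappa b}$ and $\kappa^Ce^{-\kappa b}$. We choose the sign of the left amplitude so that $\Gamma>0$, and that of $v_j'$ so that $v_j'\Gamma'<0$. On the diagonal, $F_{RR}=e_j-E+O(e^{-c\kappa})$. In case (A), $F_{LL}$ has the sign of $\vartheta_j$ at $\vartheta_j=\pm\rho$. In case (S), $F_{LL}=F_{RR}$.

The matrix $-F'$ is the Gram matrix of the two functions obtained by completing each end vector with the eliminated amplitudes. All their barrier amplitudes are exponentially small. Up to $o(1)$, the right function is $u_R$. The left function is $u_L$ in case (S), and in case (A) a bounded combination of the $G_L(\cdot,\mathbf P_i)$ with coefficient $\pm1$ at $\mathbf P_j$. Therefore

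$$
W=\frac{F(E_-)-F(E_+)}{\Delta_j}
$$

is diagonal up to $o(1)$, with diagonal entries between $c$ and $C$. For $\Delta_j=0$, we read $W$ as $-F'(\bar E_j)$. We now impose, for all $j$ at once,

$$
\zeta=\hat\zeta,\qquad
\frac{F(E_+)+F(E_-)}2=\frac{\Delta_j}2\,W^{1/2}\sigma_xW^{1/2}, \tag{26}
$$

where $\sigma_x$ is the Pauli matrix.

The Poincaré–Miranda theorem [15] states that a continuous map on a box has a zero if each component takes opposite signs on the corresponding pair of faces. We pair $\zeta-\hat\zeta$ with $\zeta$, the $RR$ equation with $\bar E_j$, and the $LL$ equation with $\vartheta_j$. In case (S), the $LL$ and $RR$ equations coincide and there is no $\vartheta_j$. The estimates above give the required signs for all these equations.

The $LR$ equation is paired with $v_j$. Its right side lies between $c\Delta_j$ and $C\Delta_j$. For a fast doublet, Eq. (25) is $\tilde O(e^{-\kappa(b-\epsilon/2)})$ at the lower face and at least $\kappa^{-C}e^{-\kappa(\ell+\epsilon/2)}$ at the upper face. These bounds enclose the right side. For a slow doublet, Eq. (25) is negative at the lower face and much larger than $\Delta_j$ at the upper face. Equation (26) therefore has a solution.

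At this solution,

$$
F(E_\pm)=\tfrac12\Delta_jW^{1/2}(\sigma_x\mp1)W^{1/2},
$$

and this matrix annihilates $W^{-1/2}(1,\pm1)^T$. So $E_\pm$ are exact eigenvalues. Up to $o(1)$, their eigenfunctions are the sum and difference of normalized functions concentrated in the two wells. They are orthogonal automatically if $\Delta_j>0$, and by the Gram interpretation of $W$ if $\Delta_j=0$. This proves Theorem 3.

Letting $\epsilon$ tend slowly to zero shows that the sum rule is sharp. In the symmetric billiard, passages near $E_1,\dots,E_K$ with exponents at most $\sigma_j\in(0,b)$ are possible with $N$ scatterers *if and only if* Eq. (8) holds. For a single level of type (A), the best exponent with $N\ge2$ scatterers is exactly $b/N$, so the mismatch of the wells costs one scatterer. At the other extreme, taking $n_j=2$ and $\Delta_j=0$ makes any $K$ such doublets degenerate in the same configuration. This uses $2K$ scatterers with mirror symmetry and $3K$ without it.

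We close with the scope of these results. They concern a high barrier, and they use the strengths as well as the positions as controls, whereas the examples of Ref. [3] keep the formal coupling fixed. Our constructions tune the strengths with exponential precision. The proof of Eq. (8) applies to bounded wells of any shape attached to the rectangular barrier, but the other proofs use rectangular wells. For $K>1$ levels of type (A), the number of scatterers needed for tuning is determined only to lie between one and $K$. Nor do we claim that our count for complete suppression is minimal.

In summary, the largest rate of complete tunneling that $N$ pointlike scatterers can produce in the symmetric double-well billiard is asymptotic to $1/T_N$, with $T_N$ given by Eq. (7). Different energies compete for the scatterers according to Eq. (8), and the splittings of many doublets can be set exactly and independently.

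---

[1] S. Tomsovic and D. Ullmo, Phys. Rev. E **50** (1994) 145.

[2] F. Grossmann, T. Dittrich, P. Jung and P. Hänggi, Phys. Rev. Lett. **67** (1991) 516.

[3] T. Cheon and T. Shigehara, *Resonance Tunneling in Double-Well Billiards with a Pointlike Scatterer*, arXiv preprint (December 1996).

[4] I. M. Lifshitz and V. Ya. Kirpichenkov, Sov. Phys. JETP **50** (1979) 499.

[5] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9** (1984) 337; Math. Nachr. **124** (1985) 263.

[6] F. Erman and O. T. Turgut, arXiv:1904.12031.

[7] M. V. Karasev and E. V. Vybornyi, arXiv:1411.4436.

[8] K. Buck, C. L. Fefferman, J. Gómez-Serrano, A. Hayat, J. Shapiro and M. I. Weinstein, arXiv:2609.21078, and references therein.

[9] Y. Colin de Verdière, Ann. Sci. École Norm. Sup. **20** (1987) 599; J. Behrndt and A. Khrabustovskyi, arXiv:2106.07184.

[10] M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Phys. Rev. Lett. **92** (2004) 187902.

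[11] M.-H. Yung, Phys. Rev. A **74** (2006) 030303; A. Kay, W. Xie and C. Tamon, arXiv:1609.01854.

[12] A. A. Stepanenko, K. S. Chernova, M. Mazanov and M. A. Gorlach, arXiv:2511.11508.

[13] S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, New York, 1988); T. Shigehara, H. Mizoguchi, T. Mishima and T. Cheon, arXiv:quant-ph/9710005.

[14] A. Kay, Int. J. Quantum Inf. **8** (2010) 641; L. Vinet and A. Zhedanov, Phys. Rev. A **85** (2012) 012323.

[15] W. Kulpa, Amer. Math. Monthly **104** (1997) 545.
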